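\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Cubic potentials and the elliptic biorthogonal rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
The algebras with three generators that derive from a cubic potential include the Askey--Wilson, rational Hahn and meta-Hahn algebras. The generic member of this class is shown to be an algebraic model for the elliptic biorthogonal rational functions of Spiridonov and Zhedanov. When the cubic part of the potential is that of a Sklyanin algebra at a point of infinite order, the finite-dimensional irreducible representations are classified for all values of the lower-order terms. They are given by second-order difference operators acting on even theta functions. There are at most eight in each dimension, and generically exactly eight. The generic ones carry two generalized eigenvalue problems whose overlaps are ${}_{12}V_{11}$ series. Every isolated irreducible representation of an arbitrary algebra of the class, and in particular every finite-dimensional irreducible representation of the meta-Hahn algebra, is a limit of these elliptic representations.
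\end{abstract}
\hrule

\section{Introduction}

This paper identifies an elliptic algebra that lies above the meta-Hahn algebra and its relatives, and determines its finite-dimensional irreducible representations. No special structure has to be imposed to obtain it. It is the algebra defined by a generic cubic potential in three generators.

Vinet and Zhedanov \cite{VZ} gave a joint account of the Hahn polynomials and of the rational functions of Hahn type by means of the meta-Hahn algebra $m\mathfrak H$, whose relations are
\begin{equation}\label{mH}
\begin{gathered}
ZX-XZ=Z^2+Z,\qquad VZ-ZV=2X+\eta_1Z+\eta_3,\\
XV-VX=VZ+ZV+V+\eta_1X-\eta_1Z+\eta_0 .
\end{gathered}
\end{equation}
The rational functions appear as overlaps involving the solutions of a generalized eigenvalue problem (GEVP). These authors noticed that \eqref{mH} derives from a cubic potential, and they proposed that similar algebras should describe the whole Askey scheme together with its biorthogonal rational extension. This has since been carried out for the Hahn \cite{TVZ2}, $q$-Hahn \cite{qH}, Racah \cite{Rac} and Wilson \cite{CTVZ} families, and it has led to the notion of Leonard trio \cite{Trio}. These works proceed one family at a time. They do not reach the most general known family, that of the elliptic functions of Spiridonov and Zhedanov \cite{SZ}.

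We shall start from the algebras. A \emph{cubic potential} is a linear combination $\Phi=\Phi_3+\Phi_2+\Phi_1$ of cyclic words of lengths $3,2,1$ in $x_1,x_2,x_3$. It defines
\begin{equation}
\A(\Phi)=\C\langle x_1,x_2,x_3\rangle\big/\Big(\frac{\partial\Phi}{\partial x_1},\frac{\partial\Phi}{\partial x_2},\frac{\partial\Phi}{\partial x_3}\Big),
\end{equation}
where the derivatives are cyclic. Besides $m\mathfrak H$, the rational Hahn algebra \cite{TVZ1} and the Askey--Wilson algebra are of this form. Outside a countable union of hypersurfaces, $\Phi_3$ is attached to an elliptic curve and a point of infinite order on it. We then call $\Phi$ \emph{elliptic}. The following will be proved.
\begin{enumerate}
\item For every elliptic potential, the irreducible representations of dimension $N+1\ge2$ are given by explicit second-order difference operators on the even theta functions of order $2N$ (Theorem \ref{class}).
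\item For almost all lower-order terms there are exactly eight irreducible representations in each dimension (Theorem \ref{count}).
\item In each of these eight, the algebra is generated by operators $X,Y,Z$ that define two GEVPs. The overlaps are the Spiridonov--Zhedanov functions, and all of these functions with generic parameters occur (Theorem \ref{bisp}).
\item For an arbitrary cubic potential, every isolated irreducible representation is a limit of the preceding ones, and there are at most eight in each dimension (Theorem \ref{limit}).
\end{enumerate}
Bispectral rational functions are thus a typical feature of algebras with a cubic potential.

The algebras $\A(\Phi)$ with $\Phi$ elliptic are well known in other settings. Their irreducible representations describe the vacua of deformations of $N=4$ Yang--Mills theory \cite{BJL}. Walton \cite{Wal} determined the dimensions of these representations for homogeneous $\Phi$ and raised the inhomogeneous problem. The point and line modules of the homogenized algebras were studied in \cite{LSV}, and the central quotients are noncommutative cubic surfaces \cite{VdB,EG}. Rains \cite{Rai} realized noncommutative rational surfaces by elliptic difference operators subject to residue conditions, and studied the sheaves carried by their $(-2)$-curves. His theory suggested the realization of Section 3, although we use none of its results. The operators involved are of van Diejen type \cite{vD,RR}. Their action on even theta functions, and the bases of Section 5, come from the work of Sklyanin \cite{Skl} and Rosengren \cite{Ros} on the Sklyanin algebra with four generators. Smith and Staniszkis \cite{SS} obtained the irreducible representations of that algebra from line modules, and we follow the same general strategy. The main steps here are a highest weight theorem, proved with the determinant of a complex on a curve, and the reconstruction of the theta functions from a highest weight vector.

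The paper is organized as follows. Section 2 presents the algebra and Section 3 realizes it by difference operators. The representations are classified and counted in Section 4. Their bispectrality is the subject of Section 5, and the limits are treated in Section 6. Section 7 concludes. Appendix A contains a residue computation, and Appendix B deals with invariant subspaces and eigenvectors.

\section{The elliptic meta algebra}

Let $\Lambda\subset\C$ be a lattice and $E=\C/\Lambda$. We write $\equiv$ for congruence modulo $\Lambda$ and $[z]$ for the Weierstrass sigma function. Let $H_n(s)$ be the $n$-dimensional space of entire functions $f$ such that $f(z)/([z]^{n-1}[z+s])$ is elliptic. Its elements are the products $\kappa\prod_{i=1}^n[z+c_i]$ with $\sum c_i=s$.

Let $\Theta_N$ be the even part of $H_{2N}(0)$, with $\Theta_0=\C$. It consists of the forms of degree $N$ in a basis $f_1,f_2$ of $\Theta_1$, which we choose so that
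\[
f_1(x)f_2(y)-f_2(x)f_1(y)=[y-x][y+x].
\]
Recall that $[2z]\in H_4(0)$ divides every odd element of $H_{2n}(0)$, and that an even elliptic function has even order at each half period.

Fix $\eta\in\C$ of infinite order in $E$, and put
\begin{equation}
G=H_3(0),\qquad R=\Big\{\sum\phi_i\otimes\psi_i\in G\otimes G:\ \sum\phi_i(\zeta)\psi_i(\zeta+\eta)=0\Big\}.
\end{equation}
We use two published facts.
\begin{itemize}
\item[(S1)] The space $R$ has dimension three. In a suitable basis $x_1,x_2,x_3$ of $G$, it is spanned by the derivatives $r_i=\partial\Phi_3/\partial x_i$ of
\[
\Phi_3=\mathsf a\,x_1x_2x_3+\mathsf b\,x_1x_3x_2+\tfrac{\mathsf c}{3}(x_1^3+x_2^3+x_3^3).
\]
Every $(\mathsf a:\mathsf b:\mathsf c)$ outside a countable union of curves arises in this way \cite{ATV1}.
\item[(S2)] The only finite-dimensional irreducible representation of the Sklyanin algebra $\A(\Phi_3)$ is the trivial one (\cite{ATV2} and \cite[Theorem 1.3(i)]{Wal}).
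\end{itemize}

\begin{defi}
A potential is elliptic if its cubic part is as in {\rm(S1)} after a linear change of generators. The algebra $\A=\A(\Phi)$ is then called an elliptic meta algebra.
\end{defi}

A cyclic cubic is the sum of a commutative cubic form and a multiple of $x_1x_2x_3-x_1x_3x_2$. The Hesse normal form therefore shows that elliptic potentials are dense among all cubic potentials.

Until Section 6, $\Phi_3$ is fixed as in (S1). The relations of $\A$ read
\begin{equation}\label{rel}
r+\beta(r)+\gamma(r)=0,\qquad r\in R.
\end{equation}
Here $\gamma:R\to\C$ is an arbitrary linear form, which encodes $\Phi_1$. The linear map $\beta:R\to G$ encodes $\Phi_2$: one has $\beta(r_i)=\sum_jm_{ij}x_j$ with $(m_{ij})$ an arbitrary symmetric matrix. A \emph{translation} adds constants to the generators and changes only $\Phi_2$ and $\Phi_1$.

The space $R$ contains no nonzero alternating tensor. Indeed, such a tensor has the form $\phi\wedge\psi$, and the nonconstant elliptic function $\phi/\psi$ would have period $\eta$.

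Let $G_p\subset G$ be the plane of functions vanishing at $p$. Put $u_i(\zeta)=[\zeta-p]f_i(\zeta+p/2)$ and
\[
v_1(\zeta)=[\zeta-p-2\eta]f_2(\zeta+\eta+p/2),\qquad v_2(\zeta)=-[\zeta-p-2\eta]f_1(\zeta+\eta+p/2).
\]
These are bases of $G_p$ and $G_{p+2\eta}$ respectively, and
\begin{equation}\label{chord}
\sum_iu_i(q)\,v_i(\zeta)=[q-p][\zeta-p-2\eta][\zeta-q+\eta][\zeta+p+q+\eta].
\end{equation}
Taking $q=\zeta+\eta$ shows that
\begin{equation}
r_p=v_1\otimes u_1+v_2\otimes u_2\in R.
\end{equation}
The line $\C r_p$ depends only on the class of $p$ in $E$.

\begin{lem}\label{flag}
Let $v$ be a common eigenvector of $G_p$ in an $\A$-module. Let $F_k$ be spanned by the images of $v$ under the words of length at most $k$. There are vectors $e_k$ such that $F_k=F_{k-1}+\C e_k$ and
\[
\phi\,e_k-\phi(p-k\eta)\,e_{k+1}\in F_k\qquad(\phi\in G).
\]
In particular $G_{p-k\eta}F_k\subset F_k$.
\end{lem}
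\pf Put $q=p-k\eta$. Assume that $F_k=F_{k-1}+\C e_k$ and $G_qe_k\subset F_k$, which holds for $k=0$. Then $e_{k+1}$ exists as stated. Apply to $e_k$ the relation \eqref{rel} with leading part $r_{p'}$, for an arbitrary $p'$. It shows that $\sum_iu_i(q)v_i$ maps $e_{k+1}$ into $F_{k+1}$. By \eqref{chord}, these elements span $G_{q-\eta}$ as $p'$ varies. \qed

We denote by $\mathcal P_p$ the space of lower-order terms such that $\beta(r_p)\in G_p$ and $\gamma(r_p)=0$. Each condition is one nontrivial linear equation. So $\mathcal P_p$ has five parameters in $\Phi_2$ and two in $\Phi_1$.

\section{A difference realization}

Let $\K$ be the field of meromorphic functions on $\C$. Let $\D=\K[T,T^{-1}]$, where $T$ is the shift $z\mapsto z+\eta$. Fix $t\in\C$, and write $\hat\phi(z)=\phi(z+t)$ for $\phi\in G$. The letter $\omega$ runs over representatives of $\frac12\Lambda/\Lambda$, and $z_\omega=\omega-\eta/2$.

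\begin{defi}\label{datum}
A datum is a pair $(B,P)$ with the following properties.
\begin{enumerate}
\item[(i)] $\phi\mapsto B_\phi$ is a linear map from $G$ to the even elliptic functions with at most simple poles, located at the points $\pm z_\omega$. There are constants $\rho_\omega$ such that $\operatorname{Res}_{z_\omega}B_\phi=\rho_\omega\hat\phi(z_\omega)$.
\item[(ii)] $P\in\Theta_5$, and the function $w(y)=P(y)/([2y-\eta][2y]^2[2y+\eta])$ satisfies
\begin{equation}\label{res}
\lim_{z\to z_\omega}(z-z_\omega)^2\,\hat\phi(z)\hat\psi(-z-\eta)\,w(z+\eta/2)=-\rho_\omega^2\,\hat\phi(z_\omega)\hat\psi(z_\omega).
\end{equation}
\end{enumerate}
\end{defi}

The $\rho_\omega$ are arbitrary, and they determine $B$ up to additive constants. Since $-z_\omega-\eta\equiv z_\omega$, condition \eqref{res} says that $P(\omega)$ is a fixed nonzero multiple of $\rho_\omega^2$. For given $B$, the function $P$ therefore ranges over a coset of the plane $[2y]^2\Theta_1$. To a datum we attach the operators
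\begin{equation}\label{W}
W_\phi=\hat\phi(z)\,T+B_\phi(z)+\hat\phi(-z)\,w(z-\eta/2)\,T^{-1}.
\end{equation}

\begin{prop}\label{real}
The operators $W_\phi$ satisfy the relations of $\A(\Phi)$ for a unique potential $\Phi$ with cubic part $\Phi_3$. The term $\Phi_2$ is linear in $B$. The term $\Phi_1$ is the sum of a term quadratic in $B$ and a term linear in $P$.
\end{prop}
\pf Let $r=\sum\phi_i\otimes\psi_i\in R$. The terms in $T^{\pm2}$ of $\sum W_{\phi_i}W_{\psi_i}$ cancel, and we are left with
\[
\sum W_{\phi_i}W_{\psi_i}=g(z)T+h(z)+g(-z)w(z-\eta/2)T^{-1},
\]
where
\begin{equation}\label{gh}
\begin{gathered}
g(z)=\sum\big(\hat\phi_i(z)B_{\psi_i}(z+\eta)+B_{\phi_i}(z)\hat\psi_i(z)\big),\qquad h(z)=\sum B_{\phi_i}(z)B_{\psi_i}(z)+k(z)+k(-z),\\
k(z)=\sum\hat\phi_i(z)\hat\psi_i(-z-\eta)\,w(z+\eta/2).
\end{gathered}
\end{equation}
Appendix A shows that $g=\hat\chi$ for some $\chi\in G$ and that $h-B_\chi$ is constant. Hence \eqref{rel} holds with $\beta(r)=-\chi$ and $\gamma(r)=B_\chi-h$. These are unique because $1$ and the $W_{x_i}$ are linearly independent.

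It remains to see that $(m_{ij})$ is symmetric, for which we use a standard argument (see \cite{BT}). The identity $\sum x_ir_i=\sum r_ix_i$ gives $\sum(W_{x_i}W_{\beta(r_i)}-W_{\beta(r_i)}W_{x_i})=0$. The coefficient of $T^2$ shows that the alternating tensor $\sum x_i\wedge\beta(r_i)$ lies in $R$. It is therefore zero. \qed

Now put $p=-2t$. For $u\in G_p$ we have $\hat u(z)=[z+3t]f_u(z)$, and $u\mapsto f_u$ is an isomorphism from $G_p$ onto $\Theta_1$. By interpolation, there is a unique $B_0\in\Theta_3/([2z-\eta][2z+\eta])$ with residues $\rho_\omega[z_\omega+3t]$ at the points $z_\omega$. The difference $B_u-f_uB_0$ is constant. We call the datum \emph{normalized} if this constant vanishes for all $u\in G_p$, which can always be achieved by a translation. In that case
\begin{equation}\label{ell}
W_u=f_u\,\ell\quad(u\in G_p),\qquad \ell=[z+3t]\,T+B_0(z)+[3t-z]\,w(z-\eta/2)\,T^{-1}.
\end{equation}

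\begin{prop}\label{bij}
The map $(B,P)\mapsto\Phi$ is a bijection from the normalized data onto $\mathcal P_p$. If $P=0$, then $\Phi$ is a translate of $\Phi_3$.
\end{prop}
\pf We first show that $\Phi\in\mathcal P_p$. By continuity we may assume that $P\neq0$. The relation with leading part $r_p$ shows that $W_{\beta(r_p)}+\gamma(r_p)$ lies in $\D\ell$. Comparing extreme terms, it equals $F\ell$ for a function $F$. With $\chi=\beta(r_p)$, we get $\hat\chi(\pm z)=F(z)[3t\pm z]$. Thus $F$ is even and has at most one simple pole modulo $\Lambda$, so it has none. Hence $\chi\in G_p$ and $F=f_\chi$, and then $\gamma(r_p)=0$.

The normalized $B$ form a vector space of dimension five. In view of Proposition \ref{real} and of the dimensions of $\mathcal P_p$, it suffices to prove that two linear maps are injective: the map $B\mapsto\Phi_2$, and the map $P\mapsto\Phi_1$ at $B=0$. For both we take a generic $z$, put $\zeta=z+t$, and use the relation $r_{\zeta-2\eta}$, whose left factors $v_i$ vanish at $\zeta$.

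Suppose that $\Phi_2=0$. Then $0=g(z)=B_\chi(z)$ with $\chi=\sum u_i(\zeta)v_i$. By \eqref{chord}, $\chi$ is nonzero and vanishes at $\zeta$ and $\zeta-\eta$. By normalization, $B_u(z)=0$ also for the element $u\in G_p$ with $f_u(z)=0$. These two elements span $G_{t+z}$. The linear form $\phi\mapsto B_\phi(z)$ thus vanishes on $G_{t+z}$, and by evenness on $G_{t-z}$. So $B=0$.

Suppose that $B=0$ and $\Phi_1=0$. Then \eqref{gh} and \eqref{chord} give
\[
0=h(z)=w(z-\eta/2)\,[\eta][-2z][2\eta-2z][z+3t-2\eta],
\]
so $P=0$.

Finally, if $P=0$ then all the $\rho_\omega$ vanish and the $B_\phi$ are constants. The operators $W_\phi-B_\phi=\hat\phi T$ satisfy the homogeneous relations. \qed

\section{Representations of the elliptic meta algebra}

\subsection{Theta modules}

Let $N\ge0$. Choose $\kappa\ne0$ and $a_1,\dots,a_5\in\C$, and set
\begin{equation}\label{Pi}
\Pi(z)=\kappa\prod_{i=1}^5[z+a_i],\qquad A(z)=\frac{\Pi(z)}{[2z][2z+\eta]},\qquad 3t=2\eta-2N\eta-\sum_{i=1}^5a_i .
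\end{equation}
There are constants $c_\omega\neq0$ such that $f(z_\omega+\eta)=c_\omega f(z_\omega)$ for all $f\in\Theta_N$. Take $B$ as in Definition \ref{datum}(i) with
\begin{equation}\label{rho}
\rho_\omega=-c_\omega\operatorname{Res}_{z_\omega}A,
\end{equation}
and let $\phi\in G$ act by
\begin{equation}\label{theta}
(\phi\cdot f)(z)=A(z)\hat\phi(z)f(z+\eta)+B_\phi(z)f(z)+A(-z)\hat\phi(-z)f(z-\eta).
\end{equation}

\begin{prop}
Formula \eqref{theta} makes $\Theta_N$ a module over an elliptic meta algebra. We call it a theta module.
\end{prop}
\pf For $0\neq f\in\Theta_N$, the function $\alpha_\phi(z)=A(z)\hat\phi(z)f(z+\eta)/f(z)$ is elliptic, by the choice of $t$. So $\phi\cdot f$ is even and has the quasi-periodicity of $f$. Its poles at $\pm z_\omega$ cancel by \eqref{rho}. Its poles at the half periods are at most simple, and hence absent. Thus $\phi\cdot f\in\Theta_N$.

Put $P(y)=\Pi(y-\eta/2)\Pi(-y-\eta/2)$, so that $w(z+\eta/2)=A(z)A(-z-\eta)$. Then
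\[
\hat\phi(z)\hat\psi(-z-\eta)w(z+\eta/2)=\alpha_\phi(z)\,\alpha_\psi(-z-\eta).
\]
If $f(z_\omega)\neq0$, the residue of $\alpha_\phi$ at $z_\omega$ is $-\rho_\omega\hat\phi(z_\omega)$, and \eqref{res} follows. So $(B,P)$ is a datum. The automorphism $T\mapsto A(z)T$ of $\D$ carries \eqref{W} to \eqref{theta}, and Proposition \ref{real} applies. \qed

If the datum is normalized, $u\in G_p$ acts as $f_u\ell$, where $\ell$ now denotes the transformed operator. Since $f_1$ and $f_2$ have no common zero, $\ell$ maps $\Theta_N$ into $\Theta_{N-1}$. In particular it has a nonzero kernel.

We call the parameters \emph{generic} if no nontrivial integer combination of $a_1,\dots,a_5,\eta$ lies in $\Lambda$. The main result is the following.

\begin{theo}\label{class}
Let $\Phi$ be any elliptic potential and let $N\ge1$. Up to isomorphism, the irreducible $\A(\Phi)$-modules of dimension $N+1$ are exactly the theta modules $\Theta_N$ with potential $\Phi$ whose parameters satisfy
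\begin{equation}\label{irr}
a_i+a_j+m\eta\not\equiv0\qquad(1\le i<j\le5,\quad0\le m<N).
\end{equation}
\end{theo}

The next two subsections show that every irreducible module is a theta module. That \eqref{irr} is the condition for irreducibility is Proposition \ref{B1}.

\subsection{Highest weight vectors}

\begin{prop}\label{hw}
Let $M$ be an irreducible $\A$-module of finite dimension $n\ge2$. For some $p\in E$, the elements of $G_p$ have a common eigenvector in $M$.
\end{prop}
\pf It is enough to find such an eigenvector in $M$ or in the right module $M^*$. Indeed, Lemma \ref{flag} holds for right modules with $\eta$ replaced by $-\eta$. An eigenvector in $M^*$ therefore gives a hyperplane $F_{n-2}\subset M^*$ that is stable under some $G_q$, and its annihilator is an eigenline in $M$. Suppose from now on that there is no eigenvector on either side.

\smallskip\noindent\emph{A curve of factorized relations.} For $c,d\in\C^2$ consider the tensor
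\[
\xi=\sum_{i=1}^2(v_i+d_i)\otimes(u_i+c_i).
\]
It acts as zero on $M$ provided that
\begin{equation}\label{cd}
\sum(c_iv_i+d_iu_i)=\beta(r_p),\qquad\sum c_id_i=\gamma(r_p).
\end{equation}
Since $G_p+G_{p+2\eta}=G$, the solutions of the first equation form an affine line. Let us find its direction. By \eqref{chord}, the element
\[
\chi=\sum u_i(p+\eta)v_i=[\eta][\zeta-p-2\eta][\zeta-p][\zeta+2p+2\eta]
\]
lies in $G_p$, say $\chi=\sum d_i^0u_i$. The direction is $(c^0,d^0)$ with $c_i^0=-u_i(p+\eta)$. Moreover
\[
\sum c_i^0d_i^0=-\chi(p+\eta)=[\eta]^3[3p+3\eta],
\]
which is not identically zero. On the affine line, the second equation is thus quadratic for generic $p$.

The system \eqref{cd} does not depend on the choice of frames for the holomorphic bundles $G_p$, $G_{p+2\eta}$ and $\C r_p$ over $E$. It consequently has a meromorphic solution on a compact Riemann surface $\mathcal C$ with a map $\pi:\mathcal C\to E$ of degree at most two. By the first equation, $c$ and $d$ have the same polar divisor $D$.

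The spans of the $u_i+c_i$ and of the $v_i+d_i$ extend to rank two subbundles $\mathcal S$ and $\mathcal S'$ of the trivial bundle $G\oplus\C1$ over $\mathcal C$. The tensor $\xi$ spans a line subbundle $\mathcal R\subset\mathcal S'\otimes\mathcal S$. At a point of $D$, equations \eqref{cd} show that the leading coefficient of $\xi$ is $\nu\otimes1-1\otimes\nu$ with $0\neq\nu\in G$. Thus $\mathcal R$ is spanned by a tensor of rank two at every point, and
\begin{equation}\label{R2}
\mathcal R^2\cong\det\mathcal S\otimes\det\mathcal S'.
\end{equation}

Let $\mathcal L$ be the line bundle of degree three on $E$ whose sections form $G$, and let $\mathcal L'$ be its pullback by $p\mapsto p+2\eta$. The bundles $G_p$ and $G_{p+2\eta}$ have determinants $\mathcal L^{-1}$ and $\mathcal L'^{-1}$. The local section $(u_1+c_1)\wedge(u_2+c_2)$ has polar divisor $D$ and no zeros, and the same is true for the $v_i+d_i$. Hence
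\begin{equation}\label{detS}
\det\mathcal S\cong\pi^*\mathcal L^{-1}(-D),\qquad\det\mathcal S'\cong\pi^*\mathcal L'^{-1}(-D).
\end{equation}

\smallskip\noindent\emph{The determinant.} The action on $M$ gives a complex of vector bundles on $\mathcal C$,
\[
0\longrightarrow M\longrightarrow\mathcal S^*\otimes M\longrightarrow\mathcal R^*\otimes M\longrightarrow0 .
\]
Away from $D$, its maps are $m\mapsto((u_i+c_i)m)_i$ and $(m_i)_i\mapsto\sum(v_i+d_i)m_i$. By our assumption the first is injective and the second is surjective. At a point of $D$, the maps are $m\mapsto(m,\nu m)$ and $(m_1,m_2)\mapsto\nu m_1-m_2$. Counting dimensions, the complex is exact everywhere.

Taking determinants gives $(\det\mathcal S)^n\cong\mathcal R^n$. With \eqref{R2} and \eqref{detS}, this shows that $\pi^*(\mathcal L'\otimes\mathcal L^{-1})^n$ is trivial. Taking the norm down to $E$, we find $6n(\deg\pi)\eta\equiv0$. This contradicts the choice of $\eta$. \qed

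\subsection{Reconstruction of the theta functions}

Let $p=-2t$. For an $\A$-module $M$, consider the $\K$-linear operator
\[
U=f_1(z)\,u_2-f_2(z)\,u_1
\]
on $\K\otimes M$. Put $L=\A/\A G_p$.

\begin{lem}\label{one}
The cokernel of $U$ on $\K\otimes L$ has dimension at most two. If $M$ is irreducible and finite-dimensional, then $M_0=\{m\in M:G_pm=0\}$ has dimension at most one.
\end{lem}
\pf For $k\ge1$ we have $f_1(z)u_2(p-k\eta)-f_2(z)u_1(p-k\eta)\ne0$. By Lemma \ref{flag}, the cokernel is therefore spanned by $e_0$ and $e_1$.

Let $d=\dim M_0$. By Burnside's theorem, acting on a basis of $M_0$ gives a surjection $L\to M^{\oplus d}$. On $\K\otimes M^{\oplus d}$ the kernel of $U$, and hence its cokernel, has dimension at least $d^2$. So $d^2\le2$. \qed

\begin{lem}\label{coef}
Let $N\ge0$, let $B$ be as in Definition \ref{datum}(i), and let $A,A^-\in\K$ with $A\neq0$. Suppose that the operators $A(z)\hat\phi(z)T+B_\phi(z)+A^-(z)\hat\phi(-z)T^{-1}$ preserve $\Theta_N$ for all $\phi\in G$. Then $A^-(z)=A(-z)$, and \eqref{Pi} and \eqref{rho} hold. The operators thus define a theta module.
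\end{lem}
\pf Let $0\neq f\in\Theta_N$. The function $F_\phi=\phi\cdot f-B_\phi f$ is even, and the vectors $(\hat\phi(z),\hat\phi(-z))$ span $\K^2$. It follows that $A^-(z)=A(-z)$. By Cramer's rule,
\begin{equation}\label{cramer}
A(z)f(z+\eta)\big(\hat\phi(z)\hat\psi(-z)-\hat\psi(z)\hat\phi(-z)\big)=F_\phi(z)\hat\psi(-z)-F_\psi(z)\hat\phi(-z).
\end{equation}
On the right, the residues at $-z_\omega$ cancel, which leaves at most simple poles at the $z_\omega$. The bracket on the left is $[2z]$ times an entire function. As $\phi$ and $\psi$ vary, these entire functions have no common zero, because $G$ embeds $E$ in $\mathbb P^2$. The elements of $\Theta_N$ have no common zero either.

Hence $\Pi=A(z)[2z][2z+\eta]$ is entire. The quasi-periodicity of \eqref{cramer} places it in $H_5(2\eta-2N\eta-3t)$, which is \eqref{Pi}. Regularity of $\phi\cdot f$ at $z_\omega$ gives \eqref{rho}. \qed

We shall also use a case of Kronecker's classification of pencils \cite[Chapter XII]{Gan}. A pencil of $(N+1)\times N$ matrices whose nonzero members are all injective is equivalent to the multiplication $\Theta_1\otimes\Theta_{N-1}\to\Theta_N$. The only automorphisms of this pencil are the scalars.

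\begin{prop}\label{recon}
Let $M$ be an irreducible $\A$-module of dimension $N+1\ge2$ in which $G_p$ has a common eigenvector. For every $t$ with $-2t\equiv p$, the module $M$ is isomorphic to a theta module with that value of $t$.
\end{prop}
\pf After a translation, the eigenvector $v$ satisfies $G_pv=0$. The relation with leading part $r_p$ gives $(\beta(r_p)+\gamma(r_p))v=0$. If $\beta(r_p)$ were not in $G_p$, the line $\C v$ would be a submodule. Hence $\Phi\in\mathcal P_p$.

Proposition \ref{bij} now provides a normalized datum, and with it a homomorphism $\A\to\D$. We have $P\ne0$ by (S2). Therefore $T$ and $T^{-1}$ are $\K$-linear combinations of $1$ and the $W_\phi$. It follows that in any $\D$-module, the $\K$-span of an $\A$-submodule is a $\D$-submodule.

The $\D$-module $\mathcal N=\D/\D\ell$ has dimension two over $\K$. By \eqref{ell}, there is an $\A$-linear map $j:L\to\mathcal N$ sending $1$ to $1$. Its $\K$-linear extension $\K\otimes L\to\mathcal N$ is surjective. It kills the image of $U$, since $f_1W_{u_2}-f_2W_{u_1}=0$. By Lemma \ref{one}, it identifies $\mathcal N$ with the cokernel of $U$ on $\K\otimes L$.

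Write $M=L/L'$. We conclude that
\[
\mathcal Q=\operatorname{coker}(U\mid\K\otimes M)=\mathcal N/\K j(L')
\]
is a $\D$-module, and that the natural map $\iota:M\to\mathcal Q$ is $\A$-linear. Since $Uv=0$ and $M$ is finite-dimensional, $\mathcal Q$ is not zero. It is spanned by $\iota(M)$. As $M$ is irreducible, $\iota$ is injective.

For $u\in G_p$ we have $\iota(um)=f_u\,\ell\,\iota(m)$. All nonzero $u\in G_p$ thus have the same kernel in $M$. By Lemma \ref{one} this kernel is $\C v$. Kronecker's theorem applies to the pencil $G_p\otimes(M/\C v)\to M$. It identifies $M$ with $\Theta_N$ and $M/\C v$ with $\Theta_{N-1}$, in such a way that $u$ becomes multiplication by $f_u$.

The cokernel $\mathcal Q$ then has dimension one, and the multiplication map $\K\otimes\Theta_N\to\K$ identifies it with $\K$. Under this identification, $\iota$ is the inclusion of $\Theta_N$ in $\K$. The element $T$ acts semilinearly on $\mathcal Q=\K$, hence as $f\mapsto A(z)f(z+\eta)$ with $A\neq0$. The action of $G$ on $\Theta_N$ is therefore of the form considered in Lemma \ref{coef}. \qed

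Propositions \ref{hw}, \ref{recon} and \ref{B1} together prove Theorem \ref{class}.

\subsection{The number of representations}

\begin{theo}\label{count}
Fix $\Phi_3$ and $N\ge1$. For all $\Phi_2$ and $\Phi_1$, the algebra $\A(\Phi)$ has finitely many irreducible modules of dimension $N+1$. For $(\Phi_2,\Phi_1)$ outside a set of measure zero, it has exactly eight, and they are theta modules with generic parameters.
\end{theo}
\pf A translation changes $\Phi_2$ by a directional derivative of the commutative cubic $\Phi_3$. The three partial derivatives of this cubic are independent, since $(\mathsf a+\mathsf b,\mathsf c)\neq(0,0)$. Each translation class thus has a unique representative with $\Phi_2$ in a fixed complement of their span. This identifies the set of classes with $\C^3\times\C^3$.

Up to translation, a theta module depends only on the products $\Pi(z)\phi(z+t)$. These are sections of a fixed line bundle $\mathcal M$ of degree eight. The pairs $(t,\Pi)$ therefore form a vector bundle $\mathcal Z$ of rank five over $E$, namely the direct image of the line bundle $\mathcal M_z\otimes\mathcal L_{z+t}^{-1}$ on $E\times E$. Let $C_1$ and $C_2$ be the classes of the curves $z=\mathrm{const}$ and $z+t=\mathrm{const}$. Then $C_1^2=C_2^2=0$ and $C_1C_2=1$, and Riemann--Roch gives
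\[
\deg\mathcal Z=\tfrac12(8C_1-3C_2)^2=-24 .
\]

The potential defines a holomorphic map $\Psi:\mathcal Z\to\C^3\times\C^3$. Three of its components are linear on the fibers and three are quadratic. We claim that $\Psi$ vanishes only on the zero section. Otherwise some theta module would be a module over $\A(\Phi_3)$, and $G$ would act nilpotently on it by (S2). Each $u\in G_p$ acts as $f_u\ell$ plus a constant, and this constant is an eigenvalue of $u$. The datum would thus be normalized, and Proposition \ref{bij} would give $P=0$. This is impossible for $\Pi\neq0$.

On $\mathbb P(\mathcal Z\oplus\mathcal O)$, an equation $\Psi=y$ therefore defines a section of $\mathcal O(1)^{\oplus3}\oplus\mathcal O(2)^{\oplus3}$ with no zeros at infinity. So the fibers of $\Psi$ are compact. The traces of words in the generators are holomorphic, and hence constant on each of the finitely many components of a fiber. Traces determine an irreducible module, so Theorem \ref{class} gives the first assertion.

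Over a regular value, the fiber of $\Psi$ has
\[
8\int c_1(\mathcal O(1))^6=-8\deg\mathcal Z=192
\]
points. Almost every $y$ is a regular value whose preimages all have generic parameters. Fix such a $y$. Each of the $192$ points gives an irreducible module $M$.

By Proposition \ref{B2}, there are exactly six points $p\in E$ for which $G_p$ has a common eigenvector in $M$, and this eigenvector is unique up to a scalar. There are thus $24$ points $t\in E$ with $-2t$ among the six. Only these values of $t$ can give $M$, and each of them does by Proposition \ref{recon}.

Finally, $M$ and $t$ determine $\Pi$. The eigenvector fixes the normalizing translation, and Proposition \ref{bij} then fixes $B$. The rigidity of the Kronecker pencil fixes the identification $M=\Theta_N$ up to a scalar, and \eqref{cramer} fixes $A$. The number of modules is therefore $192/24=8$. \qed

\begin{rem}
The one-dimensional representations are the critical points of the commutative polynomial $\Phi$. By {\rm(S2)} and B\'ezout's theorem there are again eight of them, counted with multiplicity.
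\end{rem}

\section{Bispectrality}

We now consider a theta module with $N\ge1$ and generic parameters. Following Rosengren \cite{Ros}, put
\begin{equation}
h_n(z;a)=\prod_{j=0}^{n-1}[z+a+j\eta][z-a-j\eta],\qquad e_n(a,b)=h_n(z;a)\,h_{N-n}(z;b).
\end{equation}
The functions
\[
d_n=e_n(a_1,a_2),\qquad\tilde d_m=e_m(a_3,a_4),\qquad 0\le n,m\le N,
\]
form two bases of $\Theta_N$. Define the overlaps $\mathcal U_n(m)$ by $d_n=\sum_m\mathcal U_n(m)\,\tilde d_m$.

These overlaps are computed in \cite[Sections 3 and 5]{Ros}. Take $\Lambda=\mathbb Z+\tau\mathbb Z$, $q=e^{2\pi i\eta}$ and $(a,b,c,d)=(e^{2\pi ia_1},\dots,e^{2\pi ia_4})$. Then $\mathcal U_n(m)$ is an explicit product of theta functions and exponentials times
\begin{equation}\label{V}
{}_{12}V_{11}\big(q^{-N}c/b;\ q^{-n},q^{-m},q^{n-N}a/b,q^{m-N}c/d,cd,q^{1-N}/ab,qc/b;\ q,e^{2\pi i\tau}\big).
\end{equation}
These series are the biorthogonal rational functions of Spiridonov and Zhedanov \cite{SZ}.

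For $s_1+s_2+s_3+s_4=-N\eta$, Sklyanin's operators on $\Theta_N$ can be written as \cite{Skl,Ros}
\[
\Delta(s_1,s_2,s_3)f=\frac{S(z)f(z+\eta/2)-S(-z)f(z-\eta/2)}{[2z]},\qquad S(z)=\prod_{i=1}^4[z+s_i].
\]
They satisfy
\begin{equation}\label{diag}
\Delta(s_1,s_2,s_3)\,e_n\big(s_1+\tfrac\eta2,s_2+\tfrac\eta2\big)=[s_1+s_2+N\eta][s_1+s_3+n\eta][s_1+s_4+n\eta]\,e_n(s_1,s_2).
\end{equation}
To see this, note that $h_n(z+\eta/2;s+\eta/2)=h_n(z;s)[z+s+n\eta]/[z+s]$. The left side of \eqref{diag} is therefore $e_n(s_1,s_2)\,(J(z)-J(-z))/[2z]$, with
\[
J(z)=[z+s_1+n\eta][z+s_2+(N-n)\eta][z+s_3][z+s_4]\in H_4(0).
\]
The quotient is constant, and it is evaluated at $z=s_1+n\eta$.

Choose $a_0$ so that no nontrivial integer combination of $a_0,\dots,a_5,\eta$ lies in $\Lambda$. Put
\[
\Delta_1(x)=\Delta\big(a_1-\tfrac\eta2,a_2-\tfrac\eta2,x-\tfrac\eta2\big),\qquad\Delta_2(x)=\Delta(a_3,a_4,x),
\]
and define
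\begin{equation}
X=\Delta_2(a_5)\Delta_1(a_0),\qquad Y=\Delta_2(a_0)\Delta_1(a_5),\qquad Z=\Delta_2(a_5)\Delta_1(a_5).
\end{equation}

\begin{theo}\label{bisp}
Up to an invertible affine change of generators, $X,Y,Z$ are the images of the three generators of $\A(\Phi)$. They are tridiagonal in both bases $\{d_n\}$ and $\{\tilde d_m\}$. The operator $Z$ is invertible, and
\begin{equation}\label{gevp}
Xd_n=\lambda_nZd_n,\qquad YZ^{-1}\tilde d_m=\mu_m\tilde d_m,
\end{equation}
with the simple spectra
\[
\lambda_n=\frac{[a_1+a_0+(n-1)\eta][a_2+a_0+(N-n-1)\eta]}{[a_1+a_5+(n-1)\eta][a_2+a_5+(N-n-1)\eta]},\qquad
\mu_m=\frac{[a_3+a_0+m\eta][a_4+a_0+(N-m)\eta]}{[a_3+a_5+m\eta][a_4+a_5+(N-m)\eta]}.
\]
The overlaps of the two bases are given by \eqref{V}, and every family \eqref{V} with generic parameters occurs.
\end{theo}
\pf The coefficient of $T$ in $\Delta_2(x')\Delta_1(x)$ is
\[
\frac{[z+x][z+x'][z+\delta_1(x)][z+\delta_2(x')]}{[2z][2z+\eta]}\prod_{i=1}^4[z+a_i],
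\]
where $\delta_1(x)=(2-N)\eta-a_1-a_2-x$ and $\delta_2(x')=-N\eta-a_3-a_4-x'$. If $x$ or $x'$ equals $a_5$, this is $A(z)\hat\phi(z)$ for some $\phi\in G$. The product then differs from the action of $\phi$ by a multiplication operator that preserves $\Theta_N$, that is, by a constant.

The functions $\hat\phi$ obtained from $X$ and $Z$ are not proportional, and both vanish at $-\delta_2(a_5)$. The one obtained from $Y$ does not vanish there. The three therefore form a basis of $G$, which is the first assertion.

Since $A(-z)$ vanishes at $z=a_i$, formula \eqref{theta} shows that $G$ maps $h_{n+1}(z;a_i)\Theta_{N-n-1}$ into $h_n(z;a_i)\Theta_{N-n}$. The two flags attached to $a_1$ and $a_2$ are the opposite flags of the basis $\{d_n\}$. Hence $G$ acts tridiagonally in this basis. The same argument applies to $\{\tilde d_m\}$.

By \eqref{diag}, $\Delta_1(a_5)$ and $\Delta_2(a_5)$ are invertible. We have $Z^{-1}X=\Delta_1(a_5)^{-1}\Delta_1(a_0)$ and $YZ^{-1}=\Delta_2(a_0)\Delta_2(a_5)^{-1}$, so \eqref{gevp} also follows from \eqref{diag}. Each spectrum consists of values of an elliptic function of order two. A coincidence would force $a_1-a_2$ or $a_3-a_4$ into $\mathbb Z\eta+\Lambda$. Finally, the parameters $a_1,\dots,a_4$ can be chosen freely in \eqref{Pi}. \qed

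Write $Y_{n'n},Z_{n'n}$ for the matrix entries in the basis $\{d_n\}$, and $\tilde X_{mm'},\tilde Z_{mm'}$ for those in the basis $\{\tilde d_m\}$. Then \eqref{gevp} gives the recurrence relation and the difference equation
\begin{equation}
\sum_{|n'-n|\le1}(Y_{n'n}-\mu_mZ_{n'n})\,\mathcal U_{n'}(m)=0,\qquad
\sum_{|m'-m|\le1}(\tilde X_{mm'}-\lambda_n\tilde Z_{mm'})\,\mathcal U_n(m')=0 .
\end{equation}

\begin{rem}
In the terminology of \cite{Trio}, $(Z^{-1}X,\,YZ^{-1},\,Z)$ is a Leonard trio. The three quadratic relations among $X,Y,Z$ are the elliptic counterpart of those of the rational Hahn algebra.
\end{rem}

\section{The meta-Hahn algebra and other limits}

In this section $\Phi$ is an arbitrary cubic potential. An irreducible representation of $\A(\Phi)$ is called \emph{isolated} if all nearby representations of $\A(\Phi)$ are isomorphic to it. This is automatic when there are finitely many irreducible representations of that dimension.

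\begin{theo}\label{limit}
Let $M$ be an isolated irreducible representation of $\A(\Phi)$ of dimension $N+1\ge2$. There are elliptic potentials $\Phi^{(k)}\to\Phi$ and theta modules $M^{(k)}$ over $\A(\Phi^{(k)})$, with generic parameters, such that in suitable bases the matrices of $x_1,x_2,x_3$ on $M^{(k)}$ converge to their matrices on $M$. Moreover, $\A(\Phi)$ has at most eight isolated irreducible representations of dimension $N+1$.
\end{theo}
\pf The irreducible triples of matrices of size $N+1$ form a principal $PGL_{N+1}$-bundle over a complex manifold. The function $\operatorname{tr}\Phi$ is holomorphic on this manifold, and its critical points are the irreducible representations of $\A(\Phi)$. At an isolated critical point, the gradient of a holomorphic function has positive local degree. Any given neighborhood of $M$ therefore contains an irreducible representation of $\A(\Phi')$, for all $\Phi'$ close enough to $\Phi$.

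The elliptic potentials to which the second assertion of Theorem \ref{count} applies are dense. Choose the $\Phi^{(k)}$ among them and use a local section of the bundle. This proves the first assertion. Nine isolated representations would have disjoint neighborhoods, and would give nine representations of $\A(\Phi^{(k)})$ for large $k$. \qed

In particular, an elliptic meta algebra never has more than eight irreducible representations of a given dimension. Properties that are preserved by limits also pass to the whole class. The following one extends the Hessenberg property found for $m\mathfrak H$ in \cite{VZ}.

\begin{coro}
In an isolated irreducible representation of any $\A(\Phi)$, the three generators are simultaneously Hessenberg in some basis.
\end{coro}
\pf Each $M^{(k)}$ has a complete flag that the generators shift by at most one step, by Theorem \ref{bisp}. The flag manifold is compact. \qed

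\begin{coro}
For all $\eta_0,\eta_1,\eta_3$, every finite-dimensional irreducible representation of $m\mathfrak H$ of dimension $n\ge2$ is a limit of theta modules.
\end{coro}
\pf We show that there are at most two such representations. By \eqref{mH}, $Z^2+Z$ is a commutator that commutes with $Z$, so it is nilpotent by Jacobson's lemma. Let $\varepsilon\in\{0,-1\}$ be an eigenvalue of $Z$. Its eigenspace is stable under $X$, and so contains a vector $v\neq0$ with $Xv=\xi v$.

The relations \eqref{mH} express $ZV^kv$ and $XV^kv$ as polynomials in $V$ of degree at most $k$ applied to $v$. For a given algebra, the coefficients depend only on $k$, $\varepsilon$ and $\xi$. By induction, the coefficients of $V^kv$ are $\varepsilon$ and $\xi_k=\xi+k(2\varepsilon+1)$ respectively. Hence $v,Vv,\dots,V^{n-1}v$ is a basis. The trace of the relation for $VZ-ZV$ then determines $\xi$ from $\varepsilon$.

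Let $\chi$ be the monic polynomial of degree $n$ with $\chi(V)v=0$. Applying $X-\xi_n$ produces a polynomial of degree less than $n$ that kills $v$, and this polynomial must vanish. Since $\xi_k\ne\xi_n$ for $k<n$, this determines $\chi$. The representation is thus determined by $\varepsilon$. \qed

\begin{rem}
Theorem \ref{limit} applies equally to the Askey--Wilson algebra in its $\mathbb Z_3$-symmetric form, when $q$ is not a root of unity. By \cite{Hua}, an irreducible module of dimension $n$ is determined by three numbers $y_1,y_2,y_3$, and the structure constants are $(q^n+q^{-n})y_1+y_2y_3$ and its cyclic permutations. For given structure constants the solutions are bounded, and hence finite in number.
\end{rem}

\section{Conclusion}

We have classified the finite-dimensional irreducible representations of the algebras defined by a cubic potential with elliptic leading part. They are all realized on even theta functions, and generically they give the biorthogonal rational functions of Spiridonov and Zhedanov together with their two GEVPs. The isolated irreducible representations of every other algebra with a cubic potential in three generators are limits of these. For this class of algebras, the extension of the Askey scheme proposed in \cite{VZ} thus has a single top element, and it is elliptic.

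Two cases are not covered. One is that of a point $\eta$ of finite order, where the determinant argument of Proposition \ref{hw} only restricts the dimension. The other is that of irreducible representations which move in continuous families. It would also be natural to describe the individual limits in terms of the degenerations of the cubic surface, and to treat the weighted potentials of types $E_7$ and $E_8$ of \cite{EG}.

\appendix

\section{The residue computation}

We complete the proof of Proposition \ref{real}. Sums are over the terms of $r=\sum\phi\otimes\psi$, so that $\sum\hat\phi(z)\hat\psi(z+\eta)=0$. Fix $\omega$ and write $\rho=\rho_\omega$. A function written without argument is evaluated at $z_\omega$. Since $B_\phi$ is even and elliptic,
\[
B_\phi(z_\omega+\epsilon)=\frac{\rho\hat\phi}{\epsilon}+b_\phi+O(\epsilon),\qquad B_\phi(z_\omega+\eta+\epsilon)=B_\phi(z_\omega-\epsilon).
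\]

The function $g$ of \eqref{gh} can have poles only at $z_\omega$ and $z_\omega\pm\eta$. Its residue at $z_\omega-\eta$ is $\rho\sum\hat\phi(z_\omega-\eta)\hat\psi(z_\omega)=0$. Its residue at $z_\omega+\eta$ is $-\rho\sum\hat\phi(z_\omega)\hat\psi(z_\omega+\eta)=0$. At $z_\omega$ the two polar parts cancel, and
\begin{equation}\label{gz}
g(z_\omega)=\sum\big(\hat\phi\,b_\psi+b_\phi\hat\psi\big)+\rho\sum\big(\hat\phi\,\hat\psi'-\hat\phi'\hat\psi\big).
\end{equation}
So $g$ is entire. It has the quasi-periodicity of the $\hat\phi$, and therefore $g=\hat\chi$ with $\chi\in G$.

Each term of $k$ is elliptic, with at most a double pole at $z_\omega$ and simple poles at $\omega$ and $\omega-\eta$. The residue of $k$ at $\omega-\eta$ is a multiple of $\sum\hat\phi(\omega-\eta)\hat\psi(\omega)=0$. The even function $k(z)+k(-z)$ cannot have a simple pole at $\omega$. Thus $h$ has poles only at $\pm z_\omega$, and $k(-z)$ is regular at $z_\omega$.

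By quasi-periodicity, a term of $k$ at $z=z_\omega+\epsilon$ has the form $\hat\phi(z_\omega+\epsilon)\hat\psi(z_\omega-\epsilon)\,\tilde w(\epsilon)$, where $\tilde w$ does not depend on $\phi$ or $\psi$. For $\phi=\psi$ this expression is elliptic and invariant under $z\mapsto-z-\eta$, so $\tilde w$ is even. Then \eqref{res} gives $\tilde w(\epsilon)=-\rho^2\epsilon^{-2}+O(1)$. Consequently
\begin{align*}
k(z_\omega+\epsilon)&=-\frac{\rho^2}{\epsilon^2}\sum\hat\phi\hat\psi+\frac{\rho^2}{\epsilon}\sum(\hat\phi\,\hat\psi'-\hat\phi'\hat\psi)+O(1),\\
\sum(B_\phi B_\psi)(z_\omega+\epsilon)&=\frac{\rho^2}{\epsilon^2}\sum\hat\phi\hat\psi+\frac{\rho}{\epsilon}\sum(\hat\phi\,b_\psi+b_\phi\hat\psi)+O(1).
\end{align*}
By \eqref{gz}, $h$ has at most a simple pole at $z_\omega$, with residue $\rho\,\hat\chi(z_\omega)$. The even elliptic function $h-B_\chi$ has no poles, and it is constant.

\section{Invariant subspaces and eigenvectors of theta modules}

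Let $f\in\Theta_N$ be nonzero. For each $j\ge1$, split the set of points of $E$ where $f$ vanishes to order at least $j$ into maximal progressions $x,x+\eta,\dots,x+m\eta$. We call these progressions, for all $j$ together, the \emph{strings} of $f$. Their lengths add up to $2N$, and negation permutes them. Their right ends, counted with multiplicity, form the polar divisor of $f(z+\eta)/f(z)$. Note also that
\begin{equation}\label{sign}
\lim_{z\to z_\omega}\frac{f(z+\eta)}{f(z)}=(-1)^j c_\omega\qquad\text{if $f$ has order $j$ at $z_\omega$},
\end{equation}
because $f(z_\omega+\eta+\epsilon)=f(z_\omega-\epsilon-2\omega)$. We normalize the datum throughout.

\begin{prop}\label{B1}
A theta module is irreducible if and only if \eqref{irr} holds.
\end{prop}
\pf Suppose that $a_i+a_j+m\eta\equiv0$ with $i\neq j$ and $0\le m<N$. Then $A(-z)$ vanishes at $a_i$ and $A(z)$ vanishes at $a_i+m\eta$. So the proper nonzero subspace $h_{m+1}(z;a_i)\Theta_{N-m-1}$ is invariant. This follows from \eqref{theta} when $a_i$ is in general position, and by continuity for all $a_i$.

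Conversely, let $M'$ be a proper irreducible submodule. We claim that $M'=g\Theta_k$ with $k<N$ and $g\in\Theta_{N-k}$. If $\ell M'=0$, then $M'$ is killed by $G_p$, so it has dimension one and the claim holds with $k=0$. Otherwise $M'$ contains $\Theta_1\cdot\ell M'$, whose dimension exceeds that of $\ell M'$. Then $\ell$ has a nonzero kernel on $M'$, of dimension one by Lemma \ref{one}. Kronecker's theorem, applied to the multiplication $\Theta_1\otimes\ell M'\to M'$, gives the claim.

Conjugate the action by $g$ and apply Lemma \ref{coef}. It shows that $\Pi(z)g(z+\eta)/g(z)$ is entire. So we can label the strings of $g$ by distinct indices $j$, in such a way that the right end of the string $j$ is $-a_j$. The lemma also shows that \eqref{rho} holds for both modules, with the same $\rho_\omega$. By \eqref{sign}, a simple zero of $g$ at $z_\omega$ then forces $\Pi(z_\omega)=0$. There are three cases.
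\begin{itemize}
\item Some string, of length $m+1$, differs from its negative. Then it runs from $a_i$ to $-a_j$ with $i\ne j$, and $2(m+1)\le2N$.
\item Two symmetric strings have the same center $\omega$ and lengths of the same parity. Their right ends are $-a_i\equiv\omega+s\eta$ and $-a_j\equiv\omega+s'\eta$. The integer $m=s+s'$ satisfies $2(m+1)\le2N$.
\item Some symmetric string, with center $\omega$, is the only string through its middle point or points. Since $g$ has no simple zero at a half period, these points are $z_\omega$ and $z_\omega+\eta$. Then $-a_j\equiv\omega-\eta/2$ for some $j$. The right end of the string is $-a_i\equiv\omega+(m+\frac12)\eta$, with $i\neq j$ and $2(m+1)\le2N$.
\end{itemize}
In each case $a_i+a_j+m\eta\equiv0$ with $0\le m<N$. \qed

\begin{prop}\label{B2}
Let $N\ge1$ and let the parameters be generic. There are exactly six points $q\in E$ for which $G_q$ has a common eigenvector in $\Theta_N$. They are $p=-2t$ and the points $t+a_i+(N-1)\eta$. In each case the eigenvector is unique up to a scalar.
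\end{prop}
\pf The six points are distinct by genericity. A common eigenvector of $G_p$ is killed by some nonzero $u\in G_p$, and hence by $\ell$. The kernel of $\ell$ has dimension one, by Proposition \ref{B1} and Lemma \ref{one}.

Write $q=t+b$. If $b=a_i+(N-1)\eta$ and $\phi\in G_q$, then \eqref{theta} shows that $\phi\cdot h_N(z;a_i)$ vanishes at $a_i,\dots,b$. So $h_N(z;a_i)$ is a common eigenvector.

Conversely, let $f$ be a common eigenvector of $G_q$ with $q\not\equiv p$. Use \eqref{cramer} with a basis $\phi,\psi$ of $G_q$. The bracket on the left is a nonzero multiple of $[2z][z-b][z+b]$. The right side is $f(z)[z+b]$ times a function with at most simple poles, located at the $z_\omega$. Therefore $\Pi(z)[z-b]f(z+\eta)/f(z)$ is entire.

The right ends of the strings of $f$ are thus among $-a_1,\dots,-a_5,b$, each used at most once. By genericity, no string runs from an $a_i$ to a $-a_j$. Two possibilities remain.

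In the first, $f$ has two strings, from $a_i$ to $b$ and from $-b$ to $-a_i$. Then $f$ is a multiple of $h_N(z;a_i)$ and $b\equiv a_i+(N-1)\eta$.

In the second, $f$ has a single string of $2N$ simple zeros from $-b$ to $b$, with $b\equiv z_\omega+N\eta$ for some $\omega$. For $\phi\in G_q$ the function $(\phi\cdot f)/f$ is constant. The only pole of $f(z+\eta)/f(z)$ is at $b$, where $\hat\phi$ vanishes, so the third term of \eqref{theta} contributes no pole at $z_\omega$. By \eqref{rho} and \eqref{sign}, the residue of $(\phi\cdot f)/f$ at $z_\omega$ is then $2\rho_\omega\hat\phi(z_\omega)$. Hence $\rho_\omega=0$, that is, $\Pi(z_\omega)=0$. This contradicts genericity. \qed

\begin{thebibliography}{99}

\bibitem{ATV1} M. Artin, J. Tate, M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in \emph{The Grothendieck Festschrift I}, Birkh\"auser (1990), 33--85.

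\bibitem{ATV2} M. Artin, J. Tate, M. Van den Bergh, Modules over regular algebras of dimension 3, \emph{Invent. Math.} 106 (1991), 335--388.

\bibitem{BJL} D. Berenstein, V. Jejjala, R. G. Leigh, Marginal and relevant deformations of $N=4$ field theories and non-commutative moduli spaces of vacua, \emph{Nucl. Phys. B} 589 (2000), 196--248.

\bibitem{BT} R. Berger, R. Taillefer, Poincar\'e--Birkhoff--Witt deformations of Calabi--Yau algebras, \emph{J. Noncommut. Geom.} 1 (2007), 241--270.

\bibitem{qH} P.-A. Bernard et al., Meta algebras and biorthogonal rational functions: the $q$-Hahn case, arXiv:2410.14856.

\bibitem{Trio} N. Cramp\'e, W. Groenevelt, Q. Labriet, L. Morey, L. Vinet, C. Wagenaar, Bispectral rational functions and Leonard trios, arXiv:2601.15052.

\bibitem{Rac} N. Cramp\'e, Q. Labriet, L. Morey, S. Tsujimoto, L. Vinet, A. Zhedanov, Meta algebras and special functions: the Racah case, arXiv:2603.28839.

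\bibitem{CTVZ} N. Cramp\'e, S. Tsujimoto, L. Vinet, A. Zhedanov, Algebras behind the bispectrality of the Wilson rational functions and their ${}_4\phi_3$ limits, arXiv:2502.04275.

\bibitem{vD} J. F. van Diejen, Integrability of difference Calogero--Moser systems, \emph{J. Math. Phys.} 35 (1994), 2983--3004.

\bibitem{EG} P. Etingof, V. Ginzburg, Noncommutative del Pezzo surfaces and Calabi--Yau algebras, \emph{J. Eur. Math. Soc.} 12 (2010), 1371--1416.

\bibitem{Gan} F. R. Gantmacher, \emph{The Theory of Matrices}, vol.~2, Chelsea (1959).

\bibitem{Hua} H.-W. Huang, Finite-dimensional irreducible modules of the universal Askey--Wilson algebra, \emph{Comm. Math. Phys.} 340 (2015), 959--984.

\bibitem{LSV} L. Le Bruyn, S. P. Smith, M. Van den Bergh, Central extensions of three-dimensional Artin--Schelter regular algebras, \emph{Math. Z.} 222 (1996), 171--212.

\bibitem{Rai} E. M. Rains, The noncommutative geometry of elliptic difference equations, arXiv:1607.08876.

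\bibitem{RR} E. M. Rains, S. Ruijsenaars, Difference operators of Sklyanin and van Diejen type, \emph{Comm. Math. Phys.} 320 (2013), 851--889.

\bibitem{Ros} H. Rosengren, An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic), \emph{Ramanujan J.} 13 (2007), 131--166.

\bibitem{Skl} E. K. Sklyanin, Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras, \emph{Funct. Anal. Appl.} 17 (1983), 273--284.

\bibitem{SS} S. P. Smith, J. M. Staniszkis, Irreducible representations of the 4-dimensional Sklyanin algebra at points of infinite order, \emph{J. Algebra} 160 (1993), 57--86.

\bibitem{SZ} V. Spiridonov, A. Zhedanov, Spectral transformation chains and some new biorthogonal rational functions, \emph{Comm. Math. Phys.} 210 (2000), 49--83.

\bibitem{TVZ1} S. Tsujimoto, L. Vinet, A. Zhedanov, An algebraic description of the bispectrality of the biorthogonal rational functions of Hahn type, \emph{Proc. Amer. Math. Soc.} 149 (2021), 715--728.

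\bibitem{TVZ2} S. Tsujimoto, L. Vinet, A. Zhedanov, Meta algebras and biorthogonal rational functions: the Hahn case, \emph{Forum Math. Sigma} 13 (2025), e139.

\bibitem{VdB} M. Van den Bergh, Blowing up of non-commutative smooth surfaces, \emph{Mem. Amer. Math. Soc.} 154 (2001), no.~734.

\bibitem{VZ} L. Vinet, A. Zhedanov, A unified algebraic underpinning for the Hahn polynomials and rational functions, \emph{J. Math. Anal. Appl.} 497 (2021), 124863.

\bibitem{Wal} C. Walton, Representation theory of three-dimensional Sklyanin algebras, \emph{Nucl. Phys. B} 860 (2012), 167--185.

\end{thebibliography}

\end{document}
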